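\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcounter{prg}[section]
\renewcommand{\theprg}{\thesection.\arabic{prg}}
\newcommand{\prg}[1]{\par\medskip\refstepcounter{prg}\noindent{\bf\theprg\ #1.}\ }
\newtheorem{theorem}{Theorem}[prg]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}{\boldsymbol\kappa}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{\Large\bf A short proof of the tautness criteria\\
for the regular stratum of a singular Riemannian foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

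\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be the foliation induced on the regular stratum $M$ of a singular
Riemannian foliation of a closed manifold. Royo Prieto, Saralegi-Aranguren and
Wolak attached to $\F$ a class in $H^1(M/\F)$. They proved that tautness is
detected by this class, by twisted basic cohomology in degree zero, and by
compactly supported basic cohomology in top degree.

We give a short proof which uses neither desingularisation nor Mayer--Vietoris
sequences. It does not assume the case of closed manifolds either: the one
result needed from that case, Dom\'inguez's theorem, is proved in an appendix.
\end{abstract}

A foliation is \emph{taut} when some Riemannian metric makes all its leaves
minimal. For Riemannian foliations of closed manifolds this is a cohomological
condition. Under orientability assumptions, X.~Masa \cite{Ma} showed that it
amounts to the non-vanishing of the top basic cohomology group. J.~A.~\'Alvarez
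L\'opez \cite{Al} expressed it as the vanishing of a basic class of degree one.
D.~Dom\'inguez \cite{Do} proved that there is always a \emph{D-metric}, that
is, a bundle-like metric $\mu$ whose mean curvature form $\kappa_\mu$ is basic
and closed. On open manifolds the theory breaks down in general
(cf.~\cite{CE}).

J.~I.~Royo Prieto, M.~Saralegi-Aranguren and R.~Wolak found that it survives on
the regular stratum of a singular Riemannian foliation of a closed manifold.
They call such a foliation a CERF (compactly embeddable Riemannian foliation).
Their result \cite{RSW1} is the following.

\begin{main}
Let $\F$ be a CERF of codimension $n$ on $M$. Then D-metrics exist, and the
class $\kb=[\kappa_\mu]\in H^1(M/\F)$ is the same for all of them. The
following conditions are equivalent:
\begin{itemize}
\item[(a)] $\F$ is taut;
\item[(b)] $\kb=0$;
\item[(c)] $H^0_{\kappa_\mu}(M/\F)=\R$;
\item[(d)] (when $\F$ is transversally orientable) $H^n_c(M/\F)=\R$.
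\end{itemize}
If $\F$ is not taut, the groups in (c) and (d) are zero.
\end{main}

The original proof is an induction along Molino's desingularisation. It needs a
compatible system of tubes around all the strata and several Mayer--Vietoris
computations, and it takes the three theorems above as input. The same authors
later treated all strata \cite{RSW2}, by placing them in closed regular
Riemannian foliations and again applying the compact theory. H.~Nozawa
\cite{No} constructs D-metrics for all complete Riemannian foliations, through
Haefliger cohomology, Salem's structure theorem and Sarkaria's smoothing
operator.

Our proof rests on two observations.
\begin{itemize}
\item[--] $M$ can be pushed into a compact part of itself, one stratum at a
time, with no compatibility between the tubes. A compact part of $M$ lies in a
closed Riemannian foliation, so a D-metric is obtained by pull-back.
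\item[--] For a D-metric, an equation $\dv X+\theta(X)=f$ with basic data is
solved by solving it on $M$ and averaging the solution. One choice of $\theta$
gives the uniqueness of $\kb$, and another one computes $H^n_c(M/\F)$.
\end{itemize}
Sections 1 and 2 prove the Theorem, quoting only Dom\'inguez's theorem from the
compact theory. The Appendix proves that theorem as well. What remains assumed
is textbook material: the stratification and the homothety lemma, the
transverse frame bundle, Rummler's formula, and linear elliptic theory. In
\ref{zip} we also recover the further criterion of \cite{RSW1} on the ambient
manifold.

Several ideas come from earlier work. Comparing $M$ with a closed regular
foliation is the point of view of \cite{RSW1,RSW2}, and the argument for (c) is
that of \cite{RSW1}. On closed manifolds, averaging is the basic projection of
\cite{Al,PR}; we prove its smoothness directly, without the structure theory of
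leaf closures. Lemma~\ref{div} is the top degree case of dualities of the kind
found in \cite{KT,Se}. The sources of the Appendix are given there.

\medskip

Manifolds have no boundary, and $M$ and $N$ are connected. All objects are
smooth unless we say otherwise.

\section{Riemannian foliations}

We collect the facts we need about strata, construct the averaging operator,
and map $M$ into a closed manifold. A map is \emph{foliated} if its
differential takes vectors tangent to leaves to vectors tangent to leaves. A
vector field is \emph{foliate} if its local flow is foliated. A set is
\emph{saturated} if it is a union of leaves.

\prg{SRFs and CERFs}
A \emph{singular Riemannian foliation} (SRF) of a closed manifold $N$ is a
partition $\HH$ into connected immersed submanifolds, the leaves, with two
properties. The vector fields tangent to all leaves span the tangent spaces of
the leaves. For some Riemannian metric, which we fix, a geodesic orthogonal to
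one leaf is orthogonal to all the leaves it meets.

Let $p$ be the largest dimension of a leaf, and let $\Sigma_i$ be the union of
the leaves of dimension at most $i$, with $\Sigma_{-1}=\emptyset$. By
\cite[Ch.~6]{Mo}, $\Sigma_i$ is closed and the components of
$S_i=\Sigma_i\setminus\Sigma_{i-1}$, the \emph{strata}, are embedded
submanifolds. The \emph{regular stratum} $M=S_p$ is open, dense and connected,
and $\F=\HH|_M$ is a Riemannian foliation. A CERF is a foliation obtained in
this way. We write $n$ for its codimension.

If $\Sigma_i\ne\emptyset$, the function $\rho_i=\dist(\cdot,\Sigma_i)$ is
constant on leaves. Indeed, a shortest geodesic from $x\notin\Sigma_i$ to
$\Sigma_i$ is orthogonal to the leaf at its end, hence to the leaf at $x$. The
first variation formula gives $\rho_i(c(t))\le\rho_i(x)+o(t)$ for each curve
$c$ in that leaf with $c(0)=x$. So $\rho_i$, which is Lipschitz, has derivative
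zero almost everywhere along such curves. Considering the sets
$\{\rho_{p-1}\ge a\}$ with $a>0$, or $M$ itself if $M=N$, we get:
\begin{equation}\label{C}
\text{every compact subset of $M$ lies in a compact saturated subset of $M$.}
\end{equation}

\prg{Foliated tubes}\label{tubes}
Let $i<p$ and let $K\subset N\setminus\Sigma_{i-1}$ be compact. Choose a
relatively compact open neighbourhood of $K\cap S_i$ in $S_i$. For small
$\eps>0$, the exponential map sends the normal vectors to $S_i$ of length
$<\eps$ over this neighbourhood diffeomorphically onto an open set $T$, and
\[
K\cap\{\rho_i<\eps\}\subset T,\qquad \rho_i(\exp v)=|v|\ \text{ on }T .
\]
Put $h_t(\exp v)=\exp(tv)$ for $0\le t\le1$. Molino's \emph{homothety lemma}
states that, for small $\eps$, the maps $h_t$ are foliated, and that for $t>0$
their differentials identify the tangent spaces of the leaves. See
\cite[Lemma~6.2]{Mo}, and \cite[\S2]{Ale} or \cite[1.4]{RSW1} for the version
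around a stratum. The case $t=0$ is used only in \ref{zip}.

\prg{Averaging}
Let $\F$ be any Riemannian foliation and $Q=TM/T\F$. A metric $\mu$ identifies
$Q$ with $T\F^\perp$. It is \emph{bundle-like} if the resulting metric on $Q$,
the \emph{transverse metric}, is holonomy invariant. Holonomy invariant
functions and sections of $Q\cong Q^*$ are called \emph{basic}. Integrals over
$M$ refer to the Riemannian density of $\mu$.

\begin{lemma}\label{av}
Suppose that \eqref{C} holds and that $\mu$ is bundle-like. For every function
(resp.\ section of $Q$) $s$ there is a basic function (resp.\ section) $\bar s$
such that
\[
\int_M\langle s-\bar s,b\rangle=0
\qquad\text{for all basic $b$ with compact support.}
\]
If $s=0$ on a saturated open set, then $\bar s=0$ there. For functions the same
holds for an inequality $s\ge a$, with $a\in\R$. In particular, $\bar s$ has
compact support if $s$ has.
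\end{lemma}

\begin{proof}
Let $\hat M\to M$ be the $O(n)$-bundle of orthonormal frames of $Q$. The
foliation lifts to an invariant foliation of $\hat M$, and $T\hat M$ is spanned
by global foliate vector fields \cite[Ch.~3]{Mo}. Functions and sections of $Q$
correspond to equivariant maps from $\hat M$ to $\R$ and $\R^n$. The basic ones
correspond to maps which are constant on leaves. Give $\hat M$ the product of
the Riemannian density and the Haar probability measure.

Let $E$ be the conditional expectation with respect to the saturated Borel
subsets of $\hat M$. Thus, on each compact saturated set, $Ef$ is the bounded
Borel function, unique almost everywhere, which is constant on leaves and has
the same integral as $f$ over every saturated Borel subset. By \eqref{C} such
compact sets exhaust $\hat M$. The operator $E$ commutes with $O(n)$ and with
multiplication by bounded Borel functions constant on leaves. It preserves
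bounds on saturated sets. So $\bar s=Es$, taken componentwise, has the required
properties, provided that $Ef$ is smooth when $f$ is.

Let $X$ be a foliate field, with local flow $\varphi_t$ and Jacobian $J_t$, and
let $K$ be compact and saturated. For small $t$, both $\varphi_t$ and
$\varphi_{-t}$ are defined on a compact saturated neighbourhood of $K$, so
$\varphi_t$ maps each leaf of $K$ onto a leaf. Changing variables in the
integrals that define $E$, we obtain
\[
E(J_t)\cdot(Ef)\circ\varphi_t=E(J_t\cdot f\circ\varphi_t)
\qquad\text{almost everywhere on }K .
\]
Uniformly on $K$ we have $J_t=1+t\dv X+O(t^2)$ and
$J_t\cdot f\circ\varphi_t=f+t\dv(fX)+O(t^2)$. Since $E$ preserves bounds, we
may differentiate at $t=0$ in $L^\infty(K)$. Hence, as distributions,
\[
X(Ef)=E\big(\dv(fX)\big)-Ef\cdot E(\dv X).
\]
The fields $X$ span $T\hat M$, so every $Ef$ has locally bounded derivatives and
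can be taken continuous. By the same formula, if all the functions $Ef$ are
$C^k$, then they are all $C^{k+1}$. So they are smooth. The smooth
representative is still constant on leaves, because $X(Ef)=0$ for $X$ tangent
to the leaves.
\end{proof}

Averaging a proper function $M\to[0,\infty[$ yields a \emph{proper basic
function} $\phi\ge0$, since a lower bound valid outside a compact saturated set
is preserved. Composing $\phi$ with a bump function gives a non-zero basic
function $\ge0$ with compact support.

\prg{From a CERF to a closed manifold}

\begin{proposition}\label{closed}
Let $\F$ be a CERF on $M$. There is a foliated local diffeomorphism from $M$ to
a closed connected manifold with a Riemannian foliation of dimension $p$.
\end{proposition}

\begin{proof}
We proceed in two steps.

\emph{(i) Pushing $M$ away from the singular strata.} For $i=-1,\dots,p-1$ we
construct foliated local diffeomorphisms $r_i\colon M\to M$ such that the
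closure of $r_i(M)$ in $N$ misses $\Sigma_i$. Let $r_{-1}$ be the identity. If
$S_i=\emptyset$, let $r_i=r_{i-1}$. Otherwise take $T$ and $\eps$ as in
\ref{tubes} for $K=\overline{r_{i-1}(M)}$. Choose a diffeomorphism
$\psi\colon\,]0,\eps[\,\to\,]\eps/3,\eps[$ which is the identity on
$[2\eps/3,\eps[$, and put
\[
g(\exp v)=\exp\Big(\frac{\psi(|v|)}{|v|}\,v\Big)\ \text{ on }T\setminus S_i,
\qquad g=\mathrm{id}\ \text{ on }\{\rho_i>2\eps/3\}.
\]
This is a local diffeomorphism, defined on an open set containing $K\cap M$,
and $\rho_i\circ g>\eps/3$. On each level set of $\rho_i$ in $T$ it is a
homothety or the inverse of one. Leaves lie in level sets, so $dg$ identifies
the tangent spaces of the leaves. In particular $g$ takes points of $M$ to
points of $M$. Put $r_i=g\circ r_{i-1}$. The image of the last map $r=r_{p-1}$
is relatively compact in $M$.

\emph{(ii) Doubling.} Let $\phi\ge0$ be a proper basic function, and choose a
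regular value $c>\sup\phi\circ r$. Then
\[
M'=\{(x,t)\in M\times\R \mid \phi(x)+t^2=c\}
\]
is a closed manifold. It is saturated for the Riemannian foliation of
$M\times\R$ whose leaves are the products of a leaf and a point, so it inherits
a Riemannian foliation. The required map is
$x\mapsto\big(r(x),\sqrt{c-\phi(r(x))}\,\big)$, with values in a component of
$M'$.
\end{proof}

\section{Tautness}

In this section $\F$ is a CERF on $M$.

\prg{Basic cohomology and mean curvature}
A form $\omega$ is \emph{basic} if $i_v\omega=i_vd\omega=0$ for all vectors $v$
tangent to leaves. The basic forms compute $H^*(M/\F)$, and those with compact
support compute $H^*_c(M/\F)$. For a closed basic $1$-form $\theta$, the
differential $d-\theta\wedge$ on basic forms gives $H^*_\theta(M/\F)$. Thus
$H^0_\theta(M/\F)$ is the space of solutions of $du=u\theta$; these are
automatically basic, as is any primitive of $\theta$. Locally $\theta=dg$ and
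$u=ce^g$, so a non-zero solution vanishes nowhere, and then $\theta=d\log|u|$.
Hence
\begin{equation}\label{H0}
H^0_\theta(M/\F)=\R\,e^g\ \text{ if }\theta=dg,\qquad
H^0_\theta(M/\F)=0\ \text{ if $\theta$ is not exact.}
\end{equation}

The \emph{characteristic form} $\chi_\mu$ of a metric $\mu$ is the volume form
of the leaves, extended so that $i_v\chi_\mu=0$ for $v\in T\F^\perp$. It takes
values in the orientation line bundle of $T\F$. The \emph{mean curvature form}
$\kappa_\mu$ vanishes on $T\F$, and is zero exactly when the leaves are
minimal. It is determined by Rummler's formula \cite{Ru}:
\begin{equation}\label{Ru}
d\chi_\mu+\kappa_\mu\wedge\chi_\mu\ \text{ vanishes when $p$ of its arguments
are tangent to $\F$.}
\end{equation}

Let $\mu$ be bundle-like, with transverse volume density $\nu$. A basic section
$X$ of $Q\cong T\F^\perp$ has a transverse divergence $\dv_\nu X$. This is the
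basic function defined by $\mathcal L_X\nu=(\dv_\nu X)\,\nu$. Locally the
Riemannian volume is $\nu\wedge\chi_\mu$, so \eqref{Ru} gives
\begin{equation}\label{dd}
\dv_\mu X=\dv_\nu X-\kappa_\mu(X).
\end{equation}

\prg{The divergence equation}
Let $\mathcal C$ and $\mathcal X$ be the spaces of compactly supported basic
functions and basic sections of $Q$. Fix a D-metric $\mu$ and a closed basic
$1$-form $\theta$, and put $\nabla_\theta Y=\dv_\mu Y+\theta(Y)$ for a vector
field $Y$. By \eqref{dd}, $\nabla_\theta$ maps $\mathcal X$ to $\mathcal C$.

\begin{lemma}\label{div}
The cokernel of $\nabla_\theta\colon\mathcal X\to\mathcal C$ is $\R$ if
$\theta$ is exact, and $0$ otherwise.
\end{lemma}

\begin{proof}
For every function $u$ and every compactly supported field $Y$,
\begin{equation}\label{parts}
\int_M u\,\nabla_\theta Y=\int_M(u\theta-du)(Y).
\end{equation}
So the image is orthogonal to $H^0_\theta(M/\F)$. We show that every
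$f\in\mathcal C$ orthogonal to $H^0_\theta(M/\F)$ is in the image. The lemma
then follows from \eqref{H0}, because $\mathcal C$ contains a non-zero function
$\ge0$.

\emph{(i) Solving on $M$.} Let $\lambda$ be a linear functional on
$C_c^\infty(M)$ which kills $\nabla_\theta Y$ for all compactly supported $Y$.
On a coordinate ball, $\theta=dg$ and $\nabla_\theta Y=e^{-g}\dv_\mu(e^gY)$.
There, by the Poincar\'e lemma with compact supports, $\lambda$ is integration
against a multiple of $e^g$. These multiples agree on overlaps. By a partition
of unity, $\lambda$ is therefore integration against a global solution of
$du=u\theta$, and so $\lambda(f)=0$. As $\lambda$ was arbitrary,
$f=\nabla_\theta Y$ for some compactly supported $Y$.

\emph{(ii) Averaging.} Let $X\in\mathcal X$ be the average of the normal
component of $Y$ (Lemma~\ref{av}). For $u\in\mathcal C$ the form $u\theta-du$
is basic with compact support, so \eqref{parts} gives
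$\int u\,\nabla_\theta X=\int u\,\nabla_\theta Y=\int uf$. Taking
$u=f-\nabla_\theta X$, we get $f=\nabla_\theta X$.
\end{proof}

\prg{Construction of $\kb$}

\begin{proposition}\label{kappa}
D-metrics exist, and $\kb=[\kappa_\mu]\in H^1(M/\F)$ is independent of the
D-metric $\mu$.
\end{proposition}

\begin{proof}
The closed manifold of Proposition~\ref{closed} has a D-metric
(Theorem~\ref{dom}). Being a D-metric is a local property, so its pull-back is
a D-metric on $M$.

Let $\mu$ and $\mu'$ be D-metrics. Their transverse densities satisfy
$\nu'=e^h\nu$ with $h$ basic. By \eqref{dd}, for $X\in\mathcal X$,
\[
\dv_{\mu'}X=\nabla_\theta X,\qquad\text{where }\ 
\theta=\kappa_\mu-\kappa_{\mu'}+dh .
\]
The left side has $\mu'$-integral zero, so $\nabla_\theta$ does not map
$\mathcal X$ onto $\mathcal C$. By Lemma~\ref{div}, $\theta$ is exact.
\end{proof}

\prg{First characterization: the class $\kb$}

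\begin{theorem}\label{T1}
The foliation $\F$ is taut if and only if $\kb=0$.
\end{theorem}

\begin{proof}
Take a metric with minimal leaves, and replace its restriction to $T\F^\perp$
by a holonomy invariant one. The characteristic form does not change, so we get
a D-metric with zero mean curvature form. Conversely, let $\kappa_\mu=dh$; we
may assume $p>0$. Multiply $\mu$ along the leaves by $e^{2h/p}$. This
multiplies $\chi_\mu$ by $e^h$, and by \eqref{Ru} the new mean curvature form
is $\kappa_\mu-dh=0$.
\end{proof}

\prg{Second characterization: the group $H^0_{\kappa_\mu}(M/\F)$}

\begin{theorem}
For any D-metric $\mu$, the group $H^0_{\kappa_\mu}(M/\F)$ is $\R$ if $\F$ is
taut, and $0$ otherwise.
\end{theorem}

\begin{proof}
Combine \eqref{H0} and Theorem~\ref{T1}.
\end{proof}

\prg{Third characterization: the group $H^n_c(M/\F)$}

\begin{theorem}\label{T3}
Let $\F$ be transversally orientable. Then $H^n_c(M/\F)$ is $\R$ if $\F$ is
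taut, and $0$ otherwise.
\end{theorem}

\begin{proof}
Take a D-metric $\mu$ and regard $\nu$ as a basic $n$-form. The compactly
supported basic forms of degrees $n$ and $n-1$ are the forms $f\nu$ and
$i_X\nu$, with $f\in\mathcal C$ and $X\in\mathcal X$. By \eqref{dd},
$d(i_X\nu)=(\nabla_{\kappa_\mu}X)\,\nu$. So $H^n_c(M/\F)$ is the cokernel of
$\nabla_{\kappa_\mu}$. Apply Lemma~\ref{div} and Theorem~\ref{T1}.
\end{proof}

This completes the proof of the Theorem.

\prg{Tautness seen on $N$}\label{zip}
We add the complement given in \cite[2.7]{RSW1}. Basic forms on $(N,\HH)$ are
defined as before. A singular stratum $S$ is a \emph{boundary stratum} if
$\HH|_S$ has codimension $n-1$ in $S$.

\begin{theorem}
If there is no boundary stratum, extension by zero is an isomorphism
$H^n_c(M/\F)\to H^n(N/\HH)$. So, for $\F$ transversally orientable,
$H^n(N/\HH)$ is $\R$ if $\F$ is taut, and $0$ otherwise.
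\end{theorem}

\begin{proof}
Let $S\subset S_i$ be a singular stratum. At a regular point of a tube around
$S$, the map $(h_0,\rho_i)$ is a foliated submersion to $S\times\R$, where $\R$
is foliated by points. Hence $\HH|_S$ has codimension at most $n-1$, and so, by
hypothesis, at most $n-2$. Basic forms of degree $\ge n-1$ therefore pull back
to zero on $S$.

Let $\omega$ be such a form, vanishing near $\Sigma_{i-1}$. Take a compact
neighbourhood $K$ of $\supp\omega$ which misses $\Sigma_{i-1}$, and a tube $T$
as in \ref{tubes} with $\eps<\dist(\supp\omega,N\setminus K)$. Choose
$\lambda\colon[0,\eps[\,\to[0,1]$ equal to $0$ on $[0,\eps/3]$ and to $1$ on
$[2\eps/3,\eps[$. For $0\le t\le1$ put
\[
q_t(x)=h_{t+(1-t)\lambda(\rho_i(x))}(x)\ \text{ on }T,\qquad
q_t=\mathrm{id}\ \text{ on }\{\rho_i>2\eps/3\}.
\]
This is a foliated homotopy, defined near $K$, which moves points by less than
$\eps$. So the pull-back of $\omega$ is supported in $K\times[0,1]$ and extends
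by zero to $N\times[0,1]$. The basic form $\omega'=q_0^*\omega$ vanishes near
$\Sigma_i$, because $q_0$ maps $K\cap\{\rho_i<\eps/3\}$ into $S_i$.

If $\omega$ has degree $n$, it is closed, since $M$ is dense. As
$q_1=\mathrm{id}$, the homotopy formula shows that $\omega-\omega'$ has a basic
primitive. Repeating this for $i=0,\dots,p-1$ proves surjectivity. If $\omega$
has degree $n-1$ and $d\omega$ has compact support in $M$, take also
$\eps<\dist(\supp d\omega,\Sigma_i)$. Then $d\omega'=q_0^*d\omega=d\omega$.
Repeating this proves injectivity. The last assertion follows from
Theorem~\ref{T3}.
\end{proof}

\section{Appendix}

We prove Dom\'inguez's theorem, using only Lemma~\ref{av} and formula
\eqref{Ru} from the preceding sections. As in \cite{Ma,Do}, the point is to
replace a form which is leafwise exact in the limit by one which is leafwise
exact. Those papers rely on Sarkaria's smoothing operator \cite{Sa} and on
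Molino's structure theory. We use one elliptic operator on $M$ and the maximum
principle.

The closedness of $\kappa$ and the transverse codifferential are from
\cite[\S3]{Al}. The positive solution is found by Gauduchon's argument
\cite{Ga}; such solutions were used in \cite{MMR,Mas} to make the basic
component of the mean curvature harmonic. The last step is Sullivan's
purification \cite{Su}.

\prg{An elliptic operator}
Let $\F$ be a Riemannian foliation of dimension $p>0$ on a closed manifold $M$.
Fix a bundle-like metric $\mu$ and put $\chi=\chi_\mu$. Let $\Omega^{r,s}$ be
the space of forms of normal degree $r$ and tangential degree $s$, with values
in the orientation line bundle of $T\F$. We have $d=\partial+d'+d''$, with
bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$, and
\[
\partial^2=0,\qquad \partial d'=-d'\partial,\qquad
d'^2=-\partial d''-d''\partial,\qquad d'\chi=-\kappa_\mu\wedge\chi .
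\]
Let $\star$ be the Hodge star of the transverse metric, acting on the normal
factor of a form; it is defined locally, up to sign. It preserves local basic
forms, so $\partial\star=(-1)^n\star\partial$. Let
$\kappa=\overline{\kappa_\mu}$ be the average of $\kappa_\mu$. On
$\Omega^{r,s}$ put
\[
D=d'+\kappa\wedge,\qquad \delta=(-1)^r\star^{-1}d'\,\star,\qquad
L=D\delta+\delta D+\partial\partial^*+\partial^*\partial ,
\]
where $\partial^*$ is the formal adjoint of $\partial$. Both $D$ and $\delta$
anticommute with $\partial$, so \emph{$L$ commutes with $\partial$}. The first
two terms of $L$ contribute $|\xi^{\rm normal}|^2$ to its principal symbol and
the last two contribute $|\xi^{\rm tangent}|^2$. So \emph{$L$ has the principal
symbol of the Laplacian}. It preserves the bidegree.

Each element of $\Omega^{r,p}$ can be written $a\wedge\chi$, with $a$ an
ordinary form of type $(r,0)$. With $\langle\ ,\ \rangle$ the $L^2$ product,
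put
\[
B^r=\partial\Omega^{r,p-1},\qquad
Z^r=\{\alpha\in\Omega^{r,p}\mid\langle\alpha,b\wedge\chi\rangle=0
\text{ for all basic $r$-forms }b\}.
\]
The operators $D$, $\delta$ and $L$ preserve $B^*$, and multiplication by basic
functions preserves $Z^*$. For $b$ of type $(r,0)$ we have
$\langle\alpha,b\wedge\chi\rangle=\int b\wedge\star\alpha
=\pm\int\star b\wedge\alpha$. Stokes' theorem then gives three facts.
\begin{itemize}
\item[(S1)] $b\wedge\chi\perp B^r$ if and only if $\partial{\star b}=0$, that
is, $b$ is basic. In particular $B^r\subset Z^r$.
\item[(S2)] $DZ^r\subset Z^{r+1}$, because $d{\star b}$ and
$\kappa\wedge\star b$ are basic when $b$ is.
\item[(S3)] $\langle\delta\alpha,b\chi\rangle=\langle\alpha,db\wedge\chi\rangle$
for $\alpha\in\Omega^{1,p}$ and $b$ a basic function.
\end{itemize}

\begin{lemma}\label{inj}
If $\alpha\in Z^r$ and $L\alpha\in B^r$, then $\alpha\in B^r$.
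\end{lemma}

\begin{proof}
An operator with the principal symbol of the Laplacian has compact resolvent.
By Riesz--Schauder theory and elliptic regularity (cf.~\cite[\S8]{Sh}), for
large $k$ each $\Omega^{r,s}$ splits as $\ker L^k\oplus\im L^k$, and $L$ is
bijective on $\im L^k$. Moreover $\im L^k$ is the orthogonal complement of the
finite-dimensional space $\ker(L^*)^k$ of smooth forms. The splitting is
preserved by $\partial$.

A linear functional on $\Omega^{r,p}$ which kills $\im L^k$ is therefore the
product with a smooth form $b\wedge\chi$. If it also kills $B^r$, then $b$ is
basic by (S1), and the functional kills $\alpha$. Hence
$\alpha\in B^r+\im L^k$, and we may assume that $\alpha\in\im L^k$. Write
$L\alpha=\partial\eta$. Projecting onto $\im L^k$, we may take
$\eta\in\im L^k$. Then $\alpha=\partial L^{-1}\eta$.
\end{proof}

\prg{Construction of the metric}

\begin{theorem}[Dom\'inguez]\label{dom}
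Every Riemannian foliation of a closed manifold has a D-metric.
\end{theorem}

\begin{proof}
The case $p=0$ is trivial. Otherwise we keep the notation above and find a
bundle-like metric with mean curvature form $\kappa$.

\emph{(i) The form $\kappa$ is closed.} By the definition of the average,
$D\chi=(\kappa-\kappa_\mu)\wedge\chi\in Z^1$. For $\alpha\in\Omega^{r,p}$ we
have $D^2\alpha=d\kappa\wedge\alpha-\partial d''\alpha$. Taking $\alpha=\chi$,
(S1) and (S2) give $d\kappa\wedge\chi\in Z^2$. As $d\kappa$ is basic,
$d\kappa\wedge\chi$ is orthogonal to itself. So $d\kappa=0$, and
$D^2\Omega^{r,p}\subset B^{r+2}$.

\emph{(ii) There is a function $f>0$ with $L(f\chi)=0$.} Define a scalar
operator $P$ by $L(f\chi)=(Pf)\chi$. On $\Omega^{0,p}$ we have
$L=\delta D+\partial\partial^*$. So (S1) and (S3) give
\begin{equation}\label{weak}
\langle L(f\chi),b\chi\rangle=\langle D(f\chi),db\wedge\chi\rangle
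\qquad\text{for every basic function }b .
\end{equation}
Taking $b=1$ shows that $P^*1=0$, so $P^*$ has no term of order zero. By the
maximum principle, $\ker P^*$ consists of the constants. Since $P$ has index
zero, $\ker P$ is spanned by one function $f\ne0$. If $f$ changed sign, some
positive function would be orthogonal to $f$, hence of the form $P^*u$. This is
impossible at a minimum of $u$. So we may take $f\ge0$, and then $f>0$ by the
strong maximum principle.

\emph{(iii) The form $D(f\chi)$ lies in $B^1$.} We have
\[
D(f\chi)=D\big((f-\bar f)\chi\big)+\bar f\,D\chi+d\bar f\wedge\chi ,
\]
and the first two terms are in $Z^1$. Taking $b=\bar f$ in \eqref{weak}, we get
$\|d\bar f\wedge\chi\|^2=0$. Thus $D(f\chi)\in Z^1$. By (i), the following
congruences hold modulo $B^1$:
\[
LD(f\chi)\equiv D\delta D(f\chi)\equiv DL(f\chi)=0 .
\]
Lemma~\ref{inj} now gives $D(f\chi)=-\partial\zeta$ for some
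$\zeta\in\Omega^{1,p-1}$.

\emph{(iv) The metric.} Put $\chi'=f\chi+\zeta$. The component of type $(1,p)$
of $(d+\kappa\wedge)\chi'$ is $D(f\chi)+\partial\zeta=0$. Since $\chi'$ is a
volume form on the leaves, the vectors $v$ with $(i_v\chi')|_{T\F}=0$ form a
complement $H$ of $T\F$. Define $\mu'$ to be $f^{2/p}\mu$ on $T\F$ and the
given transverse metric on $H\cong Q$, with $H\perp T\F$. This metric is
bundle-like. The forms $\chi_{\mu'}$ and $\chi'$ agree whenever $p-1$ arguments
are tangent to $\F$. So their difference has only components of normal degree
$\ge2$, and $d+\kappa\wedge$ preserves this property. Therefore
$(d+\kappa\wedge)\chi_{\mu'}$ vanishes when $p$ arguments are tangent to $\F$.
By \eqref{Ru}, $\kappa_{\mu'}=\kappa$, which is basic and closed.
\end{proof}

\end{document}
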